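\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{\bf The Price of Centering Sparse Kernel Representations at the Sampling Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse representer theorems in reproducing kernel Banach spaces (RKBSs) express a function learned from $n$ data by at most $n$ kernel sections, whose centers depend on the observed values. In computation the centers are usually fixed at the sampling points. We determine how small the resulting worst-case loss factor $\Lambda_n$ can be, over all continuous strictly positive definite kernels, for both the minimum norm interpolation (MNI) problem and the regularization problem. The answer depends on the dimension of the domain. On an interval it is known that $\Lambda_n=1$ is possible. In dimension two, we prove that $\Lambda_n/\log n\to\infty$ for \textit{every} kernel, and we construct a kernel on the square for which $\Lambda_n$ is polylogarithmic. In dimension three or more, we prove that $\Lambda_n/\sqrt n\to\infty$ for every kernel, and that this divergence can be arbitrarily slow. Hence, beyond dimension one, $\ell_1$ regularization of sample-centered expansions is not equivalent, even up to constants, to any regularization problem on a fixed function space. We further show, without symmetry or definiteness, that the exact linear representer theorem with an $\ell_1$ norm fails for every continuous kernel in dimension at least two.
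\end{abstract}

\section{Introduction}
This paper asks whether the sparse solutions of learning problems in a reproducing kernel Banach space (RKBS) can be assembled from kernel sections centered at the sampling points, and how much is lost when they are forced to be. In a reproducing kernel Hilbert space (RKHS) nothing is lost. The classical representer theorem (\cite{KW}) places a solution in the span of these $n$ sections, although that solution is usually dense. RKBSs (\cite{ZXZ}) offer hypothesis spaces in which solutions can be sparse. Wang, Xu and Yan \cite{WXY} asked which RKBSs have this ability, and they proved sparse representer theorems for $\ell_1(\N)$ and for the space generated by measures; see also \cite{Boyer,BC}. In the latter space their solutions have at most $n$ terms, but the centers are maximizers of a dual function. These centers move with the observed values, and locating them requires a global search over the domain.

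Let us say what is meant by the loss. The common way to avoid the search is to fix the centers at the sampling points and to penalize the $\ell_1$ norm of the coefficients. This gives a finite linear program or lasso problem. For a kernel $K$, we denote by $\Lambda_n$ the largest factor by which its optimal value can exceed that of the problem posed in the RKBS, over all data sets of size at most $n$. The case $\Lambda_n=1$ is called the \textit{linear representer theorem}, and a finite bound on $\Lambda_n$ is called a \textit{relaxed representer theorem}.

We treat the minimum norm interpolation (MNI) problem and the regularization problem together. Song, Zhang and Hickernell \cite{SZH} raised the question whether sample-centered $\ell_1$ regularization comes from a minimization over an infinite dimensional Banach space. They identified the loss with the Lebesgue constant of kernel interpolation, and they proved that it equals $1$ for the exponential and Brownian bridge kernels on an interval. Their admissibility condition and its relaxed form are the basis of the error analysis in \cite{SZ}, the vector-valued theories in \cite{LSZ,CZZ}, and the recent $\ell_p$ theory in \cite{WSZ}. To our knowledge, no continuous admissible kernel has been found on a domain of dimension two or more, nor one with $\Lambda_n$ bounded, and neither has been ruled out. For a smooth kernel such as the Gaussian, two merging points already give $\Lambda_2=\infty$. The difficulty lies with rough kernels.

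We rule out both, and we find the best possible growth. For continuous strictly positive definite kernels on $[0,1]^d$, the picture is as follows.
\begin{center}
\begin{tabular}{c|l|l}
 & every kernel & a suitable kernel\\ \hline
$d=1$ & $\Lambda_n\ge1$ & $\Lambda_n=1$ \ (\cite{SZH})\\
$d=2$ & $\Lambda_n/\log n\to\infty$ & $\Lambda_n\le C(\log 2n)^{C}$\\
$d\ge3$ & $\Lambda_n/\sqrt n\to\infty$ & $\Lambda_n\le 7\sqrt{n\,h(n)}$
\end{tabular}
\end{center}
Here $h\ge1$ is any prescribed sequence tending to infinity. The lower bounds assume neither smoothness nor translation invariance, and they hold on every compact metric space of the stated topological dimension. The upper bounds hold for all point sets, with no condition on spacing. Thus the off-sample centers in \cite{WXY} cannot be removed by any choice of the kernel.

The proofs proceed along the following lines. Topological dimension is first converted into coordinates made of functions in the space, by a projection theorem of N\"obeling type (\cite{Mardesic}). The exact theorem is then excluded by a vector-valued form of Kato's inequality (\cite{Kato}). For the quantitative bounds we place sampling points in a thin slab. A small Lebesgue constant forces a dipole layer on the slab to have large energy. Continuity of the kernel forces this energy to be small on average over all slabs, and Maurey's sampling method (\cite{Pisier}) controls the number of points. The planar kernel comes from an energy that exceeds the Dirichlet integral by a logarithmic factor. We prove an approximate maximum principle for it by testing with a nonlinear function of the solution, in the tradition of \cite{Moser,Varopoulos}. The error is controlled by an inequality akin to the truncation theorem of Bourdaud and Meyer \cite{BM}. The kernel for higher dimensions varies so slowly that it is nearly ultrametric at small scales, and ultrametric matrices are known to obey a maximum principle (\cite{MMS}).

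Lebesgue constants of kernel interpolation have mostly been studied for well distributed points. For kernels of Sobolev type and quasi-uniform points, a bound of order $\sqrt n$ was given in \cite{DS}, and boundedness on compact manifolds was proved in \cite{HNW}. The bounds for the relaxed theorem in \cite{WSZ} also involve spacing and stability assumptions. Our results concern the worst case over point sets, as a representer theorem must, and so they do not conflict with these. They are closer in spirit to the theorems of Faber \cite{Faber} and Mairhuber \cite{Mairhuber}. A related expectation for symmetric Markov kernels is the conjecture in \cite{HT} that spaces carrying resistance forms are one dimensional. Our kernels are subject to no Markov property.

The paper has seven sections and two appendices. Section 2 describes the learning problems and states the main theorem. Section 3 treats the exact linear representer theorem in a general RKBS. Section 4 proves the lower bounds and draws two consequences. Sections 5 and 6 construct the kernels for the plane and for higher dimensions, and Section 7 concludes. Appendix A proves the topological lemma of Section 2, and Appendix B proves two estimates used in Section 5.

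\section{Learning with Centers at the Sampling Points}
In this section we set up the two learning problems, recall why the loss is a Lebesgue constant, and state the main theorem. We also record the fact from dimension theory on which the lower bounds rest.

Throughout, $X$ is a compact metric space, $\N_n:=\{1,\dots,n\}$, and $C$ denotes a positive constant that may change from line to line. Except in Section 3, a \textit{kernel} is a continuous symmetric function $K:X\times X\to\R$ whose matrix $K[A]:=[K(a,b):a,b\in A]$ is positive definite for every finite $A\subset X$. It is \textit{universal} if $\spn\{K(\cdot,x):x\in X\}$ is dense in $C(X)$. We consider the RKBS
\begin{equation}\label{BK}
\B_K:=\Big\{f_\mu:=\int K(\cdot,x')\,d\mu(x')\Big\},\qquad \|f\|_{\B_K}:=\inf\{\|\mu\|_{\mathrm{TV}}:f_\mu=f\},
\end{equation}
where $\mu$ ranges over the finite signed Borel measures. For a universal kernel $\mu$ is determined by $f$, and $\B_K$ is the measure space studied in \cite{WXY}.

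Let $A$ be a finite set of sampling points, $\mathbf y\in\R^A$, $\mathcal Q:\R^A\to[0,\infty)$ a convex loss function, and $\lambda>0$. The optimal values of the MNI problem and the regularization problem are
\[
m:=\inf\{\|f\|_{\B_K}:f|_A=\mathbf y\},\qquad
r:=\inf\{\mathcal Q(f|_A)+\lambda\|f\|_{\B_K}:f\in\B_K\}.
\]
When the centers are fixed at the sampling points, they become
\[
m^\circ:=\|K[A]^{-1}\mathbf y\|_1,\qquad
r^\circ:=\inf\{\mathcal Q(K[A]\bm\alpha)+\lambda\|\bm\alpha\|_1:\bm\alpha\in\R^A\}.
\]
For $t\in X$, put $K_A(t):=[K(a,t):a\in A]$ and $\omega_t:=K[A]^{-1}K_A(t)$. The interpolant of $f$ from $\spn\{K(\cdot,a):a\in A\}$ is $(P_Af)(t)=\sum_{a\in A}\omega_t(a)f(a)$. We define
\[
\Lambda(A):=\max_{t\in X}\|\omega_t\|_1,\qquad \Lambda_n:=\sup\{\Lambda(A):1\le|A|\le n\}\in[1,\infty].
\]
Thus $\Lambda(A)$ is the norm of $P_A$ on $C(X)$. The next observation is essentially due to \cite{SZH}.

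\begin{proposition}\label{price}
The number $\Lambda(A)$ is the least $\beta$ such that $m^\circ\le\beta m$ for all $\mathbf y$. It is also the least $\beta$ such that $r^\circ\le\beta r$ for all $\mathcal Q$ and $\lambda$.
\end{proposition}
\begin{proof}
The vector $\bm\alpha:=K[A]^{-1}f_\mu|_A=\int\omega_t\,d\mu(t)$ reproduces $f_\mu$ on $A$ and satisfies $\|\bm\alpha\|_1\le\Lambda(A)\|\mu\|_{\mathrm{TV}}$. Hence both inequalities hold with $\beta=\Lambda(A)$. Conversely, let $\mathbf y:=K_A(t)$. Then $m\le1$ and $m^\circ=\|\omega_t\|_1$. With $\mathcal Q(\mathbf z):=|\mathbf z-\mathbf y|^2$ we have $r\le\lambda$, while $r^\circ/\lambda\to\|\omega_t\|_1$ as $\lambda\to0$.
\end{proof}

By $\dim X$ we mean the covering dimension (\cite{HW}). Thus $\dim X\le d-1$ if and only if $X$ has finite open covers of arbitrarily small mesh in which no point lies in more than $d$ sets. A compact subset of $\R^d$ with nonempty interior has dimension $d$. We shall use the sum theorem: if $X$ is a countable union of closed sets of dimension at most $d-1$, then $\dim X\le d-1$.

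\begin{theorem}\label{main}
Let $X$ be a compact metric space.
\begin{enumerate}
\item If $\dim X\ge2$, every kernel satisfies $\sum_n1/(n\Lambda_n)<\infty$ and $\Lambda_n/\log n\to\infty$.
\item If $\dim X\ge3$, every kernel satisfies $\Lambda_n/\sqrt n\to\infty$.
\item If $X\subset\R^2$, there is a universal kernel with $\Lambda_n\le C(\log2n)^C$ for all $n$, where $C$ is an absolute constant.
\item If $h(n)\ge1$ and $h(n)\to\infty$, there is a universal kernel on $X$ with $\Lambda_n\le7\sqrt{n\,h(n)}$ for all $n$.
\end{enumerate}
\end{theorem}

The first two statements are Theorem \ref{lower}, and the last two are Theorems \ref{plane} and \ref{high}. Dimension enters only through the following lemma, proved in Appendix A. We write $\mathbb B^d$ for the closed unit ball of $\R^d$.

\begin{lemma}\label{coordinates}
Let $V$ be a linear subspace of $C(X)$ on which any two distinct point evaluations are linearly independent. If $\dim X\ge d\ge1$, there exist $f_0,f_1,\dots,f_d\in V$ and a compact set $Y\subset X$ such that $f_0\ge1$ on $Y$ and
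\[
p:=(f_1/f_0,\dots,f_d/f_0)
\]
maps $Y$ onto $\mathbb B^d$.
\end{lemma}

\section{The Linear Representer Theorem in a General RKBS}
The purpose of this section is to show that the exact linear representer theorem with an $\ell_1$ norm is a one dimensional phenomenon. No symmetry or definiteness is needed here. We then show that exactness is recovered if each sampling point may contribute several centers.

Let $\B$ be an RKBS on $X$, that is, a Banach space of real functions on $X$ with continuous point evaluations $\delta_x$. We impose two hypotheses.

\medskip
(H1) The functionals $\delta_x$, $x\in X$, are linearly independent, and $x\mapsto\delta_x$ is continuous from $X$ to $\B^*$ in norm.

\medskip
(H2) There are functions $k_x\in\B$, $x\in X$, with $\|k_x\|_\B\le1$ and the following property. For every finite $A\subset X$ and every $f\in\B$, there is $\bm\alpha\in\R^A$ such that $\sum_{a\in A}\alpha_ak_a=f$ on $A$ and $\|\bm\alpha\|_1\le\|f\|_\B$.

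\medskip
Hypothesis (H2) holds if $\|\sum_a\alpha_ak_a\|_\B=\|\bm\alpha\|_1$, as in Assumption (A2) of \cite{WXY}, and every MNI problem has a solution in $\spn\{k_a:a\in A\}$. The dependence of $k_x$ on $x$ is arbitrary.

\begin{theorem}\label{exact}
If $\B$ satisfies (H1) and (H2), then $\dim X\le1$.
\end{theorem}
\begin{proof}
Let $A$ be finite. By (H1), every vector in $\R^A$ is the restriction of an element of $\B$. By (H2), the matrix $[k_b(a):a,b\in A]$ is therefore invertible, and its inverse $Q$ satisfies
\begin{equation}\label{Qf}
\|Qf|_A\|_1\le\|f\|_\B,\qquad f\in\B.
\end{equation}
Fix $t\in A$ and apply (H2) to $A\setminus\{t\}$ and $k_t$. We obtain a function $g:=k_t-\sum_{b\ne t}\beta_bk_b$ that vanishes on $A\setminus\{t\}$, with $\sum_b|\beta_b|\le1$ and $\|g\|_\B\le2$. Invertibility gives $g(t)\ne0$, and column $t$ of $Q$ is the coefficient vector of $g/g(t)$. Since $g(t)=g(t)-g(t')$ for every $t'\in A\setminus\{t\}$, it follows that
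\begin{equation}\label{dominance}
\sum_{b\ne t}|Q_{bt}|\le|Q_{tt}|,\qquad |Q_{tt}|\ge\frac1{2\|\delta_t-\delta_{t'}\|_{\B^*}}.
\end{equation}

Suppose that $\dim X\ge2$. Apply Lemma \ref{coordinates} with $V=\B$ and $d=2$, and put $F:=(f_0,f_1,f_2)$. For small $\delta>0$, let $A\subset Y$ contain one preimage under $p$ of each point of $\delta\Z^2\cap\mathbb B^2$. Then $|A|\ge\delta^{-2}$. The unit vectors $e_a:=F(a)/|F(a)|$ are parallel to $(1,p(a))$. Hence for $a\neq b$,
\[
1-(e_a\cdot e_b)^2\ge|p(a)-p(b)|^2/4,\qquad\text{so that}\qquad|e_a\cdot e_b|\le1-\delta^2/8.
\]
Using \eqref{Qf} for the three components of $F$, and then the first inequality of \eqref{dominance}, we get
\begin{align*}
\sum_{i=0}^2\|f_i\|_\B&\ge\sum_{b\in A}\sign(Q_{bb})\,e_b\cdot\sum_{t\in A}Q_{bt}F(t)\\
&\ge\sum_{t\in A}|F(t)|\Big(|Q_{tt}|-\Big(1-\frac{\delta^2}8\Big)\sum_{b\ne t}|Q_{bt}|\Big)\ge\frac{\delta^2}8\sum_{t\in A}|Q_{tt}|.
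\end{align*}
Given $\varepsilon>0$, partition $X$ into finitely many, say $J$, sets on each of which $\|\delta_x-\delta_y\|_{\B^*}\le\varepsilon$. All but at most $J$ points of $A$ share their set with another point of $A$. By \eqref{dominance}, the last expression is at least $\delta^2(\delta^{-2}-J)/(16\varepsilon)$. Letting $\delta\to0$ and then $\varepsilon\to0$ yields a contradiction.
\end{proof}

In particular, no real continuous function $K$, symmetric or not, is admissible in the sense of \cite{SZH} on a domain containing a compact set $X$ with $\dim X\ge2$. Indeed, admissibility requires that all kernel matrices be nonsingular, and that each $K(t,\cdot)$ agree on $A$ with a combination of the $K(a,\cdot)$, $a\in A$, whose coefficients have $\ell_1$ norm at most $1$. The space of the functions $\int_XK(t,\cdot)\,d\mu(t)$, normed as in \eqref{BK}, would then satisfy (H1) and (H2) with $k_x=K(x,\cdot)$.

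The obstruction is tied to having one center for each sampling point. The superposition theorem of Kolmogorov and Ostrand (\cite{Ostrand}) states that if $\dim X\le d$, there are continuous maps $\varphi_q:X\to[0,1]$, $q\in\N_{2d+1}$, such that every $f\in C(X)$ equals $\sum_qg_q\circ\varphi_q$ for some $g_q\in C[0,1]$. Put $X':=\N_{2d+1}\times[0,1]$ and $K(x,(q,w)):=e^{-|\varphi_q(x)-w|}$, and define $\B_K$ by \eqref{BK} with measures on $X'$.

\begin{proposition}\label{several}
This space $\B_K$ is dense in $C(X)$. Every MNI problem in it with $|A|=n$ has a solution that combines at most $n$ of the $(2d+1)n$ sections $K(\cdot,(q,\varphi_q(a)))$, $q\in\N_{2d+1}$, $a\in A$.
\end{proposition}
\begin{proof}
Density holds because the functions $e^{-|\cdot-w|}$ span a dense subspace of $C[0,1]$. For $\nu\in\R^A$, the function $u(w):=\sum_a\nu_ae^{-|\varphi_q(a)-w|}$ satisfies $u''=u$ between consecutive nodes $\varphi_q(a)$, and it decays beyond the extreme nodes. So $|u|$ is maximal at a node. By the separation theorem, every vector $K(\cdot,x')|_A$ lies in the absolutely convex hull of the restrictions of the listed sections. The MNI problem thus has the same value as the linear program over these sections, and a basic solution of that program has at most $n$ nonzero terms.
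\end{proof}

\section{Lower Bounds for the Relaxed Representer Theorem}
We now prove the first two statements of Theorem \ref{main}. The argument of the preceding section is of no use here, since it needs the constant $1$ in \eqref{dominance}. We begin instead with an energy inequality, apply it to thin slabs, and average over the slabs.

Let $\Hc$ be the RKHS of a kernel $K$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. On $\Hc$, the operator $P_A$ is the orthogonal projection onto $\spn\{K(\cdot,a):a\in A\}$.

\begin{lemma}\label{energy}
If $f=\sum_z\mu_zK(\cdot,z)$ is a finite sum and $w\in\spn\{K(\cdot,a):a\in A\}$, then
\[
\langle w,f\rangle^2\le\Lambda(A)\,\|\mu\|_1\,\|w\|^2\max_{a\in A}|f(a)|.
\]
\end{lemma}
\begin{proof}
We have $\langle w,f\rangle^2=\langle w,P_Af\rangle^2\le\|w\|^2\|P_Af\|^2$, and
\[
\|P_Af\|^2=\langle P_Af,f\rangle=\sum_z\mu_z(P_Af)(z)\le\|\mu\|_1\Lambda(A)\max_{a\in A}|f(a)|.\qedhere
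\]
\end{proof}

\begin{lemma}\label{slab}
Suppose that $\dim X\ge d\ge2$. There are a constant $C$ and a nonnegative function $\rho\in L^1(\R^d)$ with the following property. For each $\varepsilon>0$ there is $J\in\N$ such that, for all $n\in\N$ and $\delta\in(0,1/4]$,
\begin{equation}\label{slabbound}
\frac1{\Lambda_{n+J}}\le C\int_{\R^d}\frac{\min\{\delta|\xi|,(\delta|\xi|)^{-1}\}^2}{\delta|\xi|^{d-1}}\rho(\xi)\,d\xi+\frac{C\varepsilon^2}{n\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{coordinates} with $V=\spn\{K(\cdot,x):x\in X\}$. A continuous surjection between compact metric spaces has a Borel right inverse, so there is a Borel map $s:\mathbb B^d\to Y$ with $p(s(z))=z$. Define $\Psi:\R^d\to\Hc$ by
\[
\Psi(z):=\frac{K(\cdot,s(z))}{f_0(s(z))}\ \ \text{for }z\in\mathbb B^d,\qquad\Psi(z):=0\ \ \text{otherwise}.
\]
This map is Borel and has relatively compact range. By Plancherel's theorem for Hilbert-valued functions, $\rho:=\|\widehat\Psi\|^2$ is integrable. Given $\varepsilon$, partition $\mathbb B^d$ into finitely many Borel cells whose images under $\Psi$ have diameter at most $\varepsilon$, and let $J$ be twice the number of cells. No constant below depends on $\varepsilon$, $n$ or $\delta$.

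Fix a unit vector $\theta\in\R^d$ and $\tau\in[-1/2,1/2]$, and put $f:=\sum_{i\in\N_d}\theta_if_i-\tau f_0$. Then $f$ is a finite combination of kernel sections whose coefficients have $\ell_1$ norm at most $C$, and
\[
\langle\Psi(z),f\rangle=\theta\cdot z-\tau,\qquad z\in\mathbb B^d.
\]
Let $\sigma(u):=\sign u$ for $1/2\le|u|\le1$ and $\sigma(u):=0$ otherwise, and consider the dipole layer
\[
w_{\theta,\tau}:=\int\sigma\Big(\frac{\theta\cdot z-\tau}\delta\Big)\Psi(z)\,dz.
\]
The integration extends over two slices of $\mathbb B^d$, whose total volume $v$ satisfies $\delta/C\le v\le C\delta$.

We first discretize the layer. Intersecting the two slices with the cells gives at most $J$ pieces of positive volume $v_i$, on each of which the factor $\sigma$ has a constant value $\sigma_i$. Draw $n_i:=\lceil nv_i/v\rceil$ points $z_{ij}$ uniformly from the $i$th piece, all independently, and set
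\[
w:=\sum_i\frac{\sigma_iv_i}{n_i}\sum_{j\in\N_{n_i}}\Psi(z_{ij}).
\]
The mean of $w$ is $w_{\theta,\tau}$, and its variance is at most $\sum_i\varepsilon^2v_i^2/n_i\le\varepsilon^2v^2/n$. So for some choice of the points, $\|w\|^2\le\|w_{\theta,\tau}\|^2+C\varepsilon^2\delta^2/n$. The set $A:=\{s(z_{ij})\}$ has at most $n+J$ elements, $|f|\le C\delta$ on $A$, and $\langle w,f\rangle\ge v\delta/2$. Lemma \ref{energy} now gives
\begin{equation}\label{oneslab}
\frac1{\Lambda_{n+J}}\le\frac{C\|w_{\theta,\tau}\|^2}{\delta^3}+\frac{C\varepsilon^2}{n\delta}.
\end{equation}

We next average over $\theta$ and $\tau$. The Fourier transform of $\tau\mapsto w_{\theta,\tau}$, $\tau\in\R$, at frequency $u$ is $\delta\widehat\sigma(-\delta u)\widehat\Psi(u\theta)$. By Plancherel's theorem and polar coordinates,
\[
\int_{|\theta|=1}\int_\R\|w_{\theta,\tau}\|^2\,d\tau\,d\theta=C\delta^2\int_{\R^d}|\widehat\sigma(\delta|\xi|)|^2|\xi|^{1-d}\rho(\xi)\,d\xi.
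\]
Since $\sigma$ is odd, compactly supported and of bounded variation, $|\widehat\sigma(u)|\le C\min\{u,1/u\}$ for $u>0$. Averaging \eqref{oneslab} proves \eqref{slabbound}.
\end{proof}

\begin{theorem}\label{lower}
Let $K$ be any kernel on $X$. If $\dim X\ge2$, then $\sum_n1/(n\Lambda_n)<\infty$ and $\Lambda_n/\log n\to\infty$. If $\dim X\ge3$, then $\Lambda_n/\sqrt n\to\infty$.
\end{theorem}
\begin{proof}
Use Lemma \ref{slab} with $d=2$, $\varepsilon=1$, $\delta=2^{-k}$ and $n=4^k$, $k\ge2$. The factor multiplying $\rho$ is $\min\{2^{-k}|\xi|,(2^{-k}|\xi|)^{-3}\}$, whose sum over $k$ is bounded uniformly in $\xi$. Hence $\sum_k1/\Lambda_{4^k+J}<\infty$. Because $\Lambda_n$ is nondecreasing, this implies both $\sum_n1/(n\Lambda_n)<\infty$ and $k/\Lambda_{4^k+J}\to0$.

For $d=3$, the factor multiplying $\rho$ is at most $\delta$. With $\delta:=\varepsilon/\sqrt n$ and $n$ large, we obtain $1/\Lambda_{n+J}\le C\varepsilon/\sqrt n$. Thus $\liminf_n\Lambda_n/\sqrt n\ge1/(C\varepsilon)$ for every $\varepsilon>0$.
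\end{proof}

Two consequences deserve mention. In the Hilbert case, the quantity $\mathbf y^\top K[A]^{-1}\mathbf y$ is the least value of one fixed functional over the interpolants of $\mathbf y$. The first corollary says that the $\ell_1$ penalty has no such description, even with a nonconvex functional and up to constants. For positive definite kernels beyond dimension one, this answers the question of \cite{SZH} in the negative.

\begin{corollary}\label{nospace}
Let $K$ be a kernel on $X$ and $\dim X\ge2$. There are no functional $\Omega:\R^X\to[0,\infty]$ and constant $\beta>0$ such that, for all finite $A$ and all $\mathbf y\in\R^A$,
\[
\beta^{-1}\|K[A]^{-1}\mathbf y\|_1\le\inf\{\Omega(f):f|_A=\mathbf y\}\le\beta\|K[A]^{-1}\mathbf y\|_1.
\]
\end{corollary}
\begin{proof}
The upper bound on $A\cup\{t\}$ provides $f$ with $\Omega(f)\le2\beta$ and $f=K(\cdot,t)$ on $A\cup\{t\}$. The lower bound on $A$ then gives $\|\omega_t\|_1\le2\beta^2$. So $\Lambda_n$ is bounded, contrary to Theorem \ref{lower}.
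\end{proof}

The second corollary shows that the loss occurs for a single target along a single sequence of samples.

\begin{corollary}\label{faber}
Let $K$ be a kernel on $X$ and $\dim X\ge2$. There are finite sets $A_1\subset A_2\subset\cdots$ with dense union, and functions $f\in\B_K$ and $g\in C(X)$, such that
\[
\sup_j\|K[A_j]^{-1}f|_{A_j}\|_1=\infty\qquad\text{and}\qquad\sup_j\|P_{A_j}g\|_\infty=\infty.
\]
\end{corollary}
\begin{proof}
Let $S$ be finite. By the sum theorem, some compact $Y\subset X\setminus S$ has dimension at least $2$. The Schur complement $K(x,y)-K_S(x)^\top K[S]^{-1}K_S(y)$ is a kernel on $Y$. By block elimination, its interpolation weights on a set $A\subset Y$ are the entries indexed by $A$ of the weights of $K$ on $A\cup S$. Theorem \ref{lower} therefore shows that $S$ is contained in finite sets with arbitrarily large Lebesgue constant. We may thus choose increasing sets $A_j$ with dense union and $\Lambda(A_j)\to\infty$. Both claims follow from Proposition \ref{price} and the uniform boundedness principle.
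\end{proof}

\section{A Polylogarithmic Representer Theorem in the Plane}
This section constructs a kernel with polylogarithmic loss on the torus $\T^2:=\R^2/\Z^2$. This suffices for every compact planar set, because such a set embeds in $\T^2$, and restriction preserves universality and does not increase $\Lambda_n$. The Dirichlet integral obeys the maximum principle, but in two dimensions it does not control point values. We strengthen it just enough to obtain a continuous kernel, and we then estimate how far the maximum principle fails.

Let $N\ge2$ be an integer, to be fixed in Lemma \ref{cubic}, and let $e_1,e_2$ be the coordinate vectors. For $k\ge0$, $u\in C(\T^2)$ and a function $\phi$ of two real variables, set
\[
[\phi]_k(u):=N^{2k}\sum_{i=1}^2\int_{\T^2}\phi\big(u(x),u(x+N^{-k}e_i)\big)\,dx.
\]
Let $I_k(u):=[\phi]_k(u)$ for $\phi(a,b)=(a-b)^2$, and let $I_k(u,g)$ be the associated bilinear form. Periodicity gives $I_0=0$. The form $I_k$ has the Fourier multiplier
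\[
m_k(\xi):=4N^{2k}\sum_{i=1}^2\sin^2(\pi\xi_iN^{-k}),\qquad\xi\in\Z^2,
\]
which increases with $k$ to $4\pi^2|\xi|^2$, at a geometric rate. We put
\[
\kappa:=1/(1200N^2),\qquad k_0:=512/\kappa,\qquad L_k:=(k+k_0)^2,
\]
and define the energy
\begin{equation}\label{Edef}
\E(u):=\int_{\T^2}u^2+\sum_{k\ge1}L_k\big(I_k(u)-I_{k-1}(u)\big).
\end{equation}
Its multiplier is $\psi:=1+\sum_{k\ge1}L_k(m_k-m_{k-1})$. If $N^{j-1}\le|\xi|<N^j$, then
\begin{equation}\label{psilower}
\psi(\xi)\ge L_j\big(4\pi^2|\xi|^2-m_{j-1}(\xi)\big)\ge L_j|\xi|^2.
\end{equation}
Hence $K_0:=\sum_\xi1/\psi(\xi)<\infty$, and
\begin{equation}\label{Kplane}
K(x,y):=\sum_{\xi\in\Z^2}\frac{e^{2\pi i\xi\cdot(x-y)}}{\psi(\xi)}
\end{equation}
is a universal kernel. Its RKHS $\Hc$ consists of the continuous functions of finite energy. The inner product is the bilinear form $\E(\cdot,\cdot)$, and $\|u\|_\infty^2\le K_0\E(u)$.

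We need two estimates, both proved in Appendix B. The first concerns
\[
q(a,b):=\frac{|a-b|^3}{|a|+|b|}\le(a-b)^2,\qquad q(0,0):=0.
\]

\begin{lemma}\label{cubic}
If $N$ is a sufficiently large absolute constant, then every $u\in\Hc$ satisfies
\[
\sum_{k\ge1}L_k[q]_k(u)\le200N^2\E(u).
\]
Moreover, $G\circ u\in\Hc$ whenever $G$ is $C^2$ on a closed interval containing the range of $u$.
\end{lemma}

We fix such an $N$. The second estimate is the only place where the number of sampling points enters.

\begin{lemma}\label{bernstein}
If $v$ is a linear combination of at most $n$ sections of the kernel \eqref{Kplane} and $\|v\|_\infty\le1$, then $I_k(v)\le Cn^{10}L_k^2$ for all $k\ge1$.
\end{lemma}

We next introduce the test function. For $c\in(0,1]$ and $t\in(0,1]$, let
\[
F_0(t):=\exp\Big(-\frac2c(t^{-c}-1)\Big),\qquad\ell(t):=\frac{F_0'(t)}{F_0(t)}=2t^{-1-c}.
\]
The function $F_0'$ is nondecreasing, since $(\log F_0')'=(2t^{-c}-1-c)/t\ge0$. Given $\varepsilon\in(0,1)$, define on $[-1,1]$
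\[
F(a):=\begin{cases}\sign(a)F_0(|a|-\varepsilon),&|a|>\varepsilon,\\0,&|a|\le\varepsilon,\end{cases}\qquad\Phi(a):=\int_0^aF'(s)^2\,ds.
\]
Both functions are smooth and odd, and both vanish on $[-\varepsilon,\varepsilon]$. By the Cauchy--Schwarz inequality,
\[
R(a,b):=(a-b)(\Phi(a)-\Phi(b))-(F(a)-F(b))^2\ge0.
\]

\begin{lemma}\label{pointwise}
Suppose that $\varepsilon^{-c}\ge2$, and put $z_k:=\kappa(k+k_0)/256$. For all $k\ge1$ and $a,b\in[-1,1]$,
\[
R(a,b)\le\kappa(k+k_0)\,q(F(a),F(b))+(\tau_k+\tau_k')(a-b)^2,
\]
where $\tau_k:=4\exp(-z_k/(2c))$ and $\tau_k':=4\exp(-(\varepsilon^{-c}+z_k^{c/2})/(4c))$.
\end{lemma}
\begin{proof}
By symmetry, and since $R=0$ on $[-\varepsilon,\varepsilon]^2$, we may assume that $|b|\le a=\varepsilon+t$ with $t>0$. Write $\alpha:=F(a)$ and $\beta:=F(b)$, so that $|\beta|\le\alpha$. On $[b,a]$ we have $0\le F'\le F_0'(t)=\ell(t)\alpha$. We claim that
\begin{equation}\label{ratio}
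R(a,b)\le64\,a\,\ell(t)\,q(\alpha,\beta)=128(\varepsilon+t)t^{-1-c}q(\alpha,\beta).
\end{equation}
If $\beta\le\alpha/2$, then $q(\alpha,\beta)\ge\alpha^2/16$, while
\[
R(a,b)\le(a-b)\int_b^aF'^2\le2a\cdot\ell(t)\alpha\cdot(\alpha-\beta)\le4a\ell(t)\alpha^2.
\]
If $\beta>\alpha/2$, then $b>\varepsilon$, and $F'(a)/F'(b)\le\alpha/\beta$ because $\ell$ decreases. Using $a-b\le(\alpha-\beta)/F'(b)$ and $\int_b^aF'^2\le F'(a)(\alpha-\beta)$, we get $R(a,b)\le(\alpha-\beta)^3/\beta\le3q(\alpha,\beta)$. As $a\ell(t)\ge2$, this proves \eqref{ratio} in both cases.

The lemma follows from \eqref{ratio} unless $(\varepsilon+t)t^{-1-c}>2z_k$. Assume this inequality and put $s:=t^{-c}$. If $t\ge\varepsilon$, then $s>z_k\ge2$. If $t<\varepsilon$, then $s>\varepsilon^{-c}\ge2$, and $t^{-2}\ge t^{-1-c}>z_k$ gives $s>z_k^{c/2}$. Since $\log s-s+1\le-s/8$ for $s\ge2$,
\[
F_0'(t)\le2\exp\Big(\frac2c(\log s-s+1)\Big)\le2e^{-s/(4c)}.
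\]
Thus $F_0'(t)^2\le\tau_k$ in the first case and $F_0'(t)^2\le\tau_k'$ in the second. It remains to note that $R(a,b)\le F_0'(t)^2(a-b)^2$.
\end{proof}

With these preparations we can prove the third statement of Theorem \ref{main}.

\begin{theorem}\label{plane}
There are absolute constants $C,c>0$ such that the kernel \eqref{Kplane} satisfies $\Lambda_n\le C(\log2n)^{1/c}$ for all $n$.
\end{theorem}
\begin{proof}
The numbers $\tau_k$ do not depend on $\varepsilon$, and $K$ does not depend on $c$. We may therefore fix $c\in(0,1]$ so small that
\begin{equation}\label{choicec}
24\sum_{k\ge1}(k+k_0)N^{2k}\tau_k\le\frac1{16K_0}.
\end{equation}
Let $|A|\le n$, and let $u\in\spn\{K(\cdot,a):a\in A\}$ be nonzero with $|u|\le1$ on $A$. We have to bound $\|u\|_\infty$. Put $\varepsilon:=1/\|u\|_\infty$ and $v:=\varepsilon u$. We may assume that $\varepsilon\le1/12$ and $\varepsilon^{-c}\ge2$, since otherwise $\|u\|_\infty\le C$.

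By Lemma \ref{cubic}, both $U:=F\circ v$ and $\Phi\circ v$ belong to $\Hc$. The latter vanishes on $A$, so the reproducing property gives $\E(v,\Phi\circ v)=0$. On the other hand,
\[
v\,\Phi(v)\ge U^2,\qquad I_k(v,\Phi\circ v)=I_k(U)+[R]_k(v).
\]
We insert these into the bilinear form of \eqref{Edef} and sum by parts. As $[R]_0(v)=0$ and $[R]_k(v)\ge0$, the result is
\[
\E(U)\le\sum_{k\ge1}(L_{k+1}-L_k)[R]_k(v)\le3\sum_{k\ge1}(k+k_0)[R]_k(v).
\]
Lemma \ref{pointwise} then yields
\[
\E(U)\le3\kappa\sum_{k\ge1}L_k[q]_k(U)+3\sum_{k\ge1}(k+k_0)(\tau_k+\tau_k')I_k(v).
\]
By Lemma \ref{cubic} and the choice of $\kappa$, the first term is at most $\E(U)/2$. For the terms with $\tau_k$ we use $I_k(v)\le8N^{2k}$ and \eqref{choicec}. For the terms with $\tau_k'$ we use Lemma \ref{bernstein}; the resulting series converges because $\exp(-z_k^{c/2}/(4c))$ decays faster than any power of $k$. Therefore
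\[
\frac12\E(U)\le\frac1{16K_0}+Cn^{10}\exp\Big(-\frac{\varepsilon^{-c}}{4c}\Big).
\]
Finally, $\ell\le8$ on $[1/2,1]$ and $F_0(1)=1$, so $\|U\|_\infty=F_0(1-\varepsilon)\ge e^{-8\varepsilon}\ge1/2$. Hence $\E(U)\ge1/(4K_0)$. Comparing the two bounds gives $\varepsilon^{-c}\le C\log2n$, as required.
\end{proof}

By Proposition \ref{price}, for this kernel the sample-centered problems solve the MNI problem and the regularization problem in $\B_K$ to within a polylogarithmic factor, whatever the data. The proof produces a large exponent $1/c$, which we have not tried to optimize.

\section{An Optimal Representer Theorem in Higher Dimensions}
Here we show that the bound $\Lambda_n/\sqrt n\to\infty$ cannot be improved. We use a radial kernel that decreases extremely abruptly away from the diagonal. It acts almost like the identity matrix on points that are not too close, and almost like an ultrametric matrix on very tight clusters.

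We embed $X$ homeomorphically in the Hilbert space $\ell_2(\N)$ with diameter at most $1$, and we write $|x-y|$ for the distance. Let $G:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and unbounded, with $G(s)\le s$. Set $T(u):=1/(1+G(\log u))$ for $u\ge1$, and $T(u):=1$ for $u<1$. Let $Z\ge1$ be a random variable with $\mathbb P(Z>u)=T(u)$, and define
\begin{equation}\label{Khigh}
K(x,y):=\mathbb E\,e^{-Z|x-y|}=1-\gamma(|x-y|),\qquad\gamma(r):=\int_0^\infty e^{-v}T(v/r)\,dv.
\end{equation}
The function $\gamma$ is continuous, concave and strictly increasing, with $\gamma(0)=0$.

Each function $e^{-z|x-y|}$, $z>0$, is a positive mixture of Gaussians $e^{-s|x-y|^2}$. If a measure $\mu$ on $X$ has zero energy for such a Gaussian, then expanding $e^{2s\,x\cdot y}$ shows that $e^{-s|x|^2}d\mu(x)$ annihilates all polynomials in the coordinates. Thus $\mu=0$ by the Stone--Weierstrass theorem. Consequently $K$ is a universal kernel.

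\begin{lemma}\label{slow}
For $M\ge1$ and $0<r\le1$, we have $\gamma(r)\le2T(M/r)/T(M)$. Moreover, for $m\ge2$ and $\eta>0$ there is $r(m,\eta)\in(0,1)$, independent of $G$, such that $\gamma(mr)\le(1+\eta)\gamma(r)$ whenever $r\le r(m,\eta)$.
\end{lemma}
\begin{proof}
Since $G$ is subadditive, $T(uu')\ge T(u)T(u')$ for $u,u'\ge1$. It follows that $T(v/r)\le T(1/r)(1+\log(1/v))$ for $v<1$. Also $T(v/r)\le T(1/r)$ for $v\ge1$. Integration gives $\gamma(r)\le2T(1/r)\le2T(M/r)/T(M)$.

By concavity, $(1+G(s))/(1+G(s-\log m))\le s/(s-\log m)$ for $s>\log m$. We apply this with $s=\log(v/r)$ on the range $v\ge\sqrt r$, and we bound $T$ by $1$ on the rest. For $r<m^{-2}$ this gives
\[
\gamma(mr)\le\sqrt r+\Big(1-\frac{2\log m}{\log(1/r)}\Big)^{-1}\gamma(r).
\]
The second claim follows, because $\gamma(r)\ge T(1/r)/2\ge1/(2+2\log(1/r))$.
\end{proof}

The next lemma is a stable form of the maximum principle on an ultrametric space.

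\begin{lemma}\label{ultra}
Let $D$ be an ultrametric on a set $S$ with $|S|\le n$. Suppose that $\nu\in\R^S$ satisfies
\begin{equation}\label{lip}
\Big|\sum_{z\in S}(D(y,z)-D(x,z))\nu_z\Big|\le\epsilon D(x,y),\qquad x,y\in S.
\end{equation}
Then one can set to zero some entries of $\nu$, of total modulus at most $2^n\epsilon$, so that the remaining entries have one sign.
\end{lemma}
\begin{proof}
If $\nu$ has both signs, choose $x,y$ with $\nu_x>0>\nu_y$ and $D_0:=D(x,y)$ minimal. In the open ball of radius $D_0$ about $x$, we have $\nu_z\ge0$ and $D(y,z)=D_0$. In the open ball of radius $D_0$ about $y$, we have $\nu_z\le0$ and $D(x,z)=D_0$. Outside these balls, $D(x,z)=D(y,z)$. So every term of the sum in \eqref{lip} is nonnegative, and the terms $z=x,y$ give $|\nu_x|+|\nu_y|\le\epsilon$. After these two entries are set to zero, \eqref{lip} holds with $2\epsilon$, by the triangle inequality. The process ends after at most $n$ steps.
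\end{proof}

\begin{theorem}\label{high}
If $h(n)\ge1$ and $h(n)\to\infty$, then $G$ can be chosen so that the kernel \eqref{Khigh} satisfies $\Lambda_n\le7\sqrt{n\,h(n)}$ for all $n$.
\end{theorem}
\begin{proof}
Define
\[
\eta_n:=\frac1{2^{n+4}n(n+1)},\qquad r_n:=r(n+1,\eta_n),\qquad M_n:=\frac{\log(1/\eta_n)}{r_n}\ge1.
\]
These numbers do not depend on $G$. We shall prove that
\begin{equation}\label{goal}
\Lambda_n^2\le8(n+1)\big(1+G(\log M_n)\big).
\end{equation}
This suffices. Indeed, take $G(s):=\sum_{j\ge1}\min\{1,s/s_j\}$, where $s_j$ is $2^j$ times the largest element of the finite set $\{1\}\cup\{\log M_n:h(n)\le j\}$. This $G$ has the required properties, and $G(\log M_n)\le h(n)+1$. Then \eqref{goal} gives $\Lambda_n^2\le48nh(n)$.

Let $|A|\le n$ and $t\notin A$, and write $\eta:=\eta_n$ and $r_0:=\operatorname{dist}(t,A)$. On $A':=A\cup\{t\}$, define $\nu_t:=1$ and $\nu_a:=-\omega_t(a)$. The function $\sum_z\nu_zK(\cdot,z)$ vanishes on $A$. Its RKHS norm is the distance from $K(\cdot,t)$ to the span of the sections centered in $A$, so
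\begin{equation}\label{upperenergy}
\nu^\top K[A']\nu\le2\gamma(r_0).
\end{equation}

We first show that $\nu$ has almost one sign on each tight cluster. Let $\varrho(x,y)$ be the least possible length of the longest step in a chain of points of $A'$ from $x$ to $y$. Then $\varrho$ is an ultrametric and $\varrho(x,y)\le|x-y|\le n\varrho(x,y)$. Hence $D:=\gamma\circ\varrho$ is an ultrametric too. We call the classes of the relation $\varrho\le r_0r_n$ clusters. The point $t$ forms a cluster by itself.

Let $x\ne y$ lie in a cluster $S\subset A$, and put $\varrho_0:=\varrho(x,y)\le r_n$. For every $z\in A'$ we claim that
\begin{equation}\label{compare}
\big|\gamma(|y-z|)-\gamma(|x-z|)-D(y,z)+D(x,z)\big|\le\eta D(x,y).
\end{equation}
If $\varrho(x,z)\le\varrho_0$, then also $\varrho(y,z)\le\varrho_0$. By Lemma \ref{slow}, both $\gamma(|x-z|)-D(x,z)$ and $\gamma(|y-z|)-D(y,z)$ then lie in $[0,\eta\gamma(\varrho_0)]$. If $\varrho(x,z)>\varrho_0$, then $D(x,z)=D(y,z)$. In this case $|x-z|$ and $|y-z|$ exceed $\varrho_0$ and differ by at most $n\varrho_0$. Concavity bounds the left side of \eqref{compare} by $\gamma((n+1)\varrho_0)-\gamma(\varrho_0)\le\eta\gamma(\varrho_0)$. This proves the claim.

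Now $\sum_{z\in A'}(\gamma(|y-z|)-\gamma(|x-z|))\nu_z=0$, and $D(x,z)=D(y,z)$ for $z\notin S$. So \eqref{compare} implies \eqref{lip} on $S$ with $\epsilon=\eta\|\nu\|_1$. Applying Lemma \ref{ultra} to each cluster, we obtain a vector $\nu'$ that has one sign on each cluster and satisfies
\[
\|\nu'\|_1\le\|\nu\|_1,\qquad\|\nu-\nu'\|_1\le\eta'\|\nu\|_1,\qquad\eta':=n2^n\eta=\frac1{16(n+1)}.
\]

We next bound the energy from below. Let $T_0:=T(M_n/r_0)$ and
\[
K^+(x,y):=\mathbb E\big[e^{-Z|x-y|}\,\mathbf 1_{\{Z>M_n/r_0\}}\big].
\]
Then $K-K^+$ is positive semidefinite, $0\le K^+\le T_0$, and $K^+=T_0$ on the diagonal. Points in different clusters are more than $r_0r_n$ apart, so $K^+\le\eta T_0$ between them. Consequently,
\begin{align*}
\nu^\top K[A']\nu&\ge\nu'^\top K^+[A']\nu'-2T_0\eta'\|\nu\|_1^2\\
&\ge T_0\big(\|\nu'\|_2^2-(\eta+2\eta')\|\nu\|_1^2\big)\ge\frac{T_0\|\nu\|_1^2}{2(n+1)},
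\end{align*}
where the last step uses $\|\nu'\|_2^2\ge(1-\eta')^2\|\nu\|_1^2/(n+1)$. Together with \eqref{upperenergy} and Lemma \ref{slow}, this gives $\|\omega_t\|_1^2\le8(n+1)/T(M_n)$. For $t\in A$ we have $\|\omega_t\|_1=1$. This proves \eqref{goal}.
\end{proof}

\section{Conclusion}
We have determined the least worst-case price of centering a sparse kernel representation at the sampling points. It is $1$ on an interval, unbounded but polylogarithmic on a square, and $\sqrt n$ up to an arbitrarily slowly growing factor on a cube of dimension three or more. Beyond dimension one, an exact sparse representer theorem for a continuous kernel must therefore use other centers. These may depend on the observed values, as in \cite{WXY}, or there may be several for each sampling point, as in Proposition \ref{several}. Two questions are left open. One is the exact power of the logarithm in the plane. The other is whether the quantitative lower bounds persist for kernels that are not positive definite, for which we have excluded only the exact theorem.

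\appendix
\section*{Appendix A. Coordinates on a Space of Given Dimension}
This appendix proves Lemma \ref{coordinates}. The lemma is a form of N\"obeling's projection theorem (see \cite{Mardesic}), and we give a direct argument.

\begin{proof}[Proof of Lemma \ref{coordinates}]
No point evaluation vanishes on $V$. Hence $X$ is a finite union of closed sets on each of which some element of $V$ is at least $1$. By the sum theorem, one of these sets, say $Y_0$ with the function $f_0$, has dimension at least $d$. The space $W:=\{(f/f_0)|_{Y_0}:f\in V\}$ contains the constants and separates the points of $Y_0$.

We claim that $(g_1,\dots,g_d)(Y_0)$ has nonempty interior for some $g_1,\dots,g_d\in W$. Suppose not, and let $\varepsilon>0$. By compactness, there are $g_1,\dots,g_m\in W$ and $\eta>0$ such that $\max_i|g_i(x)-g_i(y)|\le\eta$ implies $\operatorname{dist}(x,y)<\varepsilon$. For each $(i_1,\dots,i_d)\in\N_m^d$, the set $(g_{i_1},\dots,g_{i_d})(Y_0)+\eta\Z^d$ is meager. By Baire's theorem there are numbers $c_{ij}$, $i\in\N_m$, $j\in\N_d$, such that for no tuple does $(c_{i_11},\dots,c_{i_dd})$ lie in the corresponding set. This means that the open sets
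\[
U_j:=\{y\in Y_0:g_i(y)\notin c_{ij}+\eta\Z\ \text{for all }i\in\N_m\},\qquad j\in\N_d,
\]
cover $Y_0$. According to the integer parts of $(g_i-c_{ij})/\eta$, each $U_j$ splits into finitely many disjoint open sets of diameter at most $\varepsilon$. No point lies in more than $d$ of the resulting sets. Thus $\dim Y_0\le d-1$, a contradiction.

After translating and dilating the $g_i$ of the claim, we may assume that their joint image contains $\mathbb B^d$. Write $g_i=f_i/f_0$, and let $Y$ be the preimage of $\mathbb B^d$ in $Y_0$.
\end{proof}

\section*{Appendix B. Two Estimates for the Planar Energy}
This appendix proves Lemmas \ref{cubic} and \ref{bernstein}.

\begin{proof}[Proof of Lemma \ref{cubic}]
We begin with two properties of $q$. First, with $e:=|a-a'|+|b-b'|$,
\begin{equation}\label{perturb}
q(a',b')\le3q(a,b)+25e^2.
\end{equation}
Indeed, if $|a-b|\le4e$, then $q(a',b')\le(a'-b')^2\le25e^2$. Otherwise $|a'-b'|\le\frac54|a-b|$ and $|a'|+|b'|\ge\frac34(|a|+|b|)$.

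Second, if $b_0,\dots,b_N$ is an arithmetic progression, then
\begin{equation}\label{progression}
\sum_{j=0}^{N-1}q(b_j,b_{j+1})\le\frac{C_*\log N}{N^2}\,q(b_0,b_N)
\end{equation}
with an absolute constant $C_*$. To see this, let $\delta>0$ be the modulus of the step and put $s:=|b_0|+|b_N|$. We must bound $\sum_j1/(|b_j|+|b_{j+1}|)$ by $C_*N\log N/s$. If $s\ge2N\delta$, then all $|b_j|\ge s/4$, and the sum is at most $2N/s$. If $s<2N\delta$, we use $|b_j|+|b_{j+1}|\ge\max\{\delta,|b_j+b_{j+1}|\}$ to bound the sum by $C\log N/\delta\le2CN\log N/s$.

Fix $N$ with $3C_*\log N/N\le1/8$. For $k\ge1$, $i\in\{1,2\}$ and $x\in\T^2$, put
\[
a_j:=u(x+jN^{-k}e_i),\qquad\Delta_j:=a_{j+1}-a_j,\qquad V_i(x):=\sum_{j=0}^{N-1}(\Delta_j-\bar\Delta)^2,
\]
where $\bar\Delta:=(a_N-a_0)/N$. Translation invariance of the integral gives
\begin{equation}\label{variance}
I_k(u)-I_{k-1}(u)=N^{2k-1}\sum_{i=1}^2\int_{\T^2}V_i.
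\end{equation}
Let $b_j:=a_0+j\bar\Delta$, so that $(a_j-b_j)^2\le NV_i(x)$. By \eqref{perturb} and \eqref{progression},
\[
\sum_{j=0}^{N-1}q(a_j,a_{j+1})\le\frac{q(a_0,a_N)}{8N}+100N^2V_i(x).
\]
We multiply by $N^{2k-1}$, integrate, and sum over $i$ to obtain
\[
[q]_k(u)\le\tfrac18[q]_{k-1}(u)+100N^2\big(I_k(u)-I_{k-1}(u)\big).
\]
Now multiply by $L_k$ and sum over $k\le m$. Since $L_k\le4L_{k-1}$ and $[q]_0(u)=0$, the first term on the right contributes at most half of the left side. Letting $m\to\infty$ proves the inequality of the lemma.

For the second assertion, Taylor's formula gives
\[
G(a_{j+1})-G(a_j)=G'(a_0)\Delta_j+O\Big(\sum_l\Delta_l^2\Big).
\]
So the quantity $V_i$ formed from $G\circ u$ is at most $C(V_i+\sum_l\Delta_l^4)$, and $\Delta_l^4\le4\|u\|_\infty^2q(a_l,a_{l+1})$. By \eqref{variance},
\[
I_k(G\circ u)-I_{k-1}(G\circ u)\le C\big(I_k(u)-I_{k-1}(u)+[q]_k(u)\big),
\]
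with $C$ independent of $k$. The first assertion now shows that $\E(G\circ u)<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bernstein}]
Let $A$ be the set of centers of $v$, and let $g_k$ be the Fourier projection of $v$ onto the frequencies with $|\xi|_\infty\le N^k$. Take a smooth function $\chi_0:\R^2\to[0,1]$ with $\chi_0(0)=1$, supported in the disc of radius $1/4$. On $\T^2$, set
\[
g:=g_k\Big(1-\prod_{a\in A}\big(1-\chi_0(N^k(\cdot-a))\big)\Big).
\]
Then $g=g_k$ on $A$, and the support of $g$ has area at most $nN^{-2k}$. Bernstein's inequality for trigonometric polynomials and the Leibniz rule give
\[
\|g\|_{L^1}\le nN^{-2k}\|g_k\|_\infty,\qquad\|\partial_i^4g\|_{L^1}\le Cn^5N^{2k}\|g_k\|_\infty.
\]
We have $I_j(v,g)=\int v\,S_jg$, where
\[
S_jg(x):=N^{2j}\sum_{i=1}^2\big(2g(x)-g(x+N^{-j}e_i)-g(x-N^{-j}e_i)\big).
\]
For $j\le k$ we use $\|S_jg\|_{L^1}\le8N^{2j}\|g\|_{L^1}$. For $j\geq k$ we use the Taylor estimate $\|S_jg+\partial_1^2g+\partial_2^2g\|_{L^1}\le N^{-2j}\sum_i\|\partial_i^4g\|_{L^1}$. Together they yield
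\[
\|(S_j-S_{j-1})g\|_{L^1}\le Cn^5N^{-2|j-k|}\|g_k\|_\infty,\qquad j\ge1.
\]
By the reproducing property, $\E(v,g)$ depends only on $g|_A$. Since $\|v\|_\infty\le1$, we get
\begin{align*}
\E(g_k)=\E(v,g_k)=\E(v,g)&\le\|g\|_{L^1}+\sum_{j\ge1}L_j\|(S_j-S_{j-1})g\|_{L^1}\\
&\le Cn^5L_k\|g_k\|_\infty.
\end{align*}
As $\|g_k\|_\infty^2\le K_0\E(g_k)$, this gives $\E(g_k)\le Cn^{10}L_k^2$ for every $k\ge1$. Finally, \eqref{psilower} implies $m_k(\xi)\le C\psi(\xi)\min\{1,N^{2k}|\xi|^{-2}\}$ for $\xi\neq0$. Hence
\[
I_k(v)\le C\sum_{j\ge k}N^{2(k-j)}\E(g_j)\le Cn^{10}L_k^2.\qedhere
\]
\end{proof}

\end{document}
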